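\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\def\PIII{\mbox{\rm P$_{\rm III}$}}
\def\PV{\mbox{\rm P$_{\rm V}$}}
\def\hf{\tfrac12}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\Tr{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\wt#1{\widetilde{#1}}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title{Rational solutions of the fifth Painlev\'e equation\\ as midpoints of Bessel function solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
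\maketitle

\begin{abstract}
Clarkson, Dunning and Mitchell recently gave examples of parameters for which the fifth Painlev\'e equation has two families of modified Bessel function solutions and a rational solution which belongs to neither. In this paper all such parameters are listed and the relationship between the three solutions is determined. For every such choice of parameters, the solutions meromorphic in the plane form an affine line $w(z;\xi)$, which is given explicitly. It is shown that $\xi=\pm1$ are the Bessel function solutions, that their midpoint $\xi=0$ is the rational solution, and that no other member is classical. The first Taylor coefficient in which the solutions differ is given by a product, and the mean of the two Bessel function solutions agrees with the rational solution to twice that order. Further, $w(z;\xi)$ has the same limit as the rational solution as $z\to+\infty$ if and only if $\xi\notin(-\infty,-1]\cup[1,\infty)$, and a connection formula is derived.
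\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the non-uniqueness of classical solutions of the fifth Painlev\'e equation (\PV)
\begin{equation}\label{eq:p5}
\frac{\rmd^2w}{\rmd z^2}=\left(\frac1{2w}+\frac1{w-1}\right)\left(\frac{\rmd w}{\rmd z}\right)^{2}-\frac1z\frac{\rmd w}{\rmd z}+\frac{(w-1)^2(\alpha w^2+\beta)}{z^2w}+\frac{\gamma w}{z}-\frac{w(w+1)}{2(w-1)}.
\end{equation}
We write $\PV(a,b,c)$ when $(\alpha,\beta,\gamma)=(\hf a^2,-\hf b^2,c)$, so the signs of $a$ and $b$ may be chosen freely. If $w(z)$ satisfies $\PV(a,b,c)$, then $w(-z)$ satisfies $\PV(a,b,-c)$ and $1/w(z)$ satisfies $\PV(b,a,-c)$.

The special function solutions of \PV\ were studied by Okamoto \cite{Ok87} and classified by Watanabe \cite{Wat}. The rational solutions were classified by Kitaev, Law and McLeod \cite{KLM}, and are given by generalised Laguerre polynomials \cite{CD} or generalised Umemura polynomials \cite{MOK}. Pairs of rational solutions with the same parameters are discussed in \cite{AGLZ,CD,CDM1}. Recently Clarkson, Dunning and Mitchell \cite[\S4]{CDM} found another kind of non-uniqueness. For $(\alpha,\beta,\gamma)=(\tfrac18,-\tfrac18,-2)$ and $(\tfrac98,-\tfrac18,-2)$ they constructed two families of modified Bessel function solutions, together with a rational solution contained in neither.

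We first deduce from the known classifications that this happens precisely when
\begin{equation}\label{eq:adm}
a,b\in\Z+\hf,\quad c\in\Z,\qquad\text{or}\qquad a,b\in\Z\setminus\{0\},\quad a+b+c\in2\Z.
\end{equation}
Our main result, Theorem \ref{thm:main}, shows that for all these parameters the three solutions are given by one formula. The solutions meromorphic at $z=0$ form an explicit family $w(z;\xi)$, $\xi\in\CC$, in which $w(z;\pm1)$ are Bessel function solutions and $w(z;0)$ is the rational solution. Moreover
\[ w(z;\xi)=w(z;0)+K\xi z^d+\OO(z^{d+1}),\qquad w(z;0)=\hf\big\{w(z;1)+w(z;-1)\big\}+\OO(z^{2d}),\]
with $d$ and $K\ne0$ given in closed form.

Several of the ingredients are known. Solutions of \PV\ which are analytic at the origin are studied in \cite{GLS,KO}. The series we use is the confluent hypergeometric function of matrix argument \cite{GR}, continued in the size of the matrix. It is a hypergeometric $\tau$-function \cite{OS}, and for its connection with \PV\ see \cite{AvM,BCE,FW,GIL}. The closest precedent for the family $w(z;\xi)$ is in random matrix theory. For a one-dimensional set of parameters, Forrester and Witte \cite{FW} obtained \PV\ $\tau$-functions which depend on a generating function parameter, and Desrosiers and Forrester \cite{DF} expressed them as Fredholm determinants. Here the parameters run over the three-dimensional sets \eqref{eq:adm}.

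The paper is organised as follows. In \S\ref{sec:bt} we use B\"acklund transformations to derive \eqref{eq:adm}. In \S\ref{sec:series} we construct series solutions and compute their poles as functions of the parameters. In \S\ref{sec:main} we prove the main theorem. In \S\ref{sec:real} we describe $w(z;\xi)$ on the positive real axis, and \S\ref{sec:dis} contains some concluding comments.

\section{\label{sec:bt}B\"acklund transformations and classical solutions}
\begin{definition}
A solution $w$ is \textit{classical} if $\CC(z,w,w')$ has transcendence degree at most one over $\CC(z)$, and is a \textit{special function solution} if the degree is exactly one. The \textit{family} of a special function solution $w$ consists of the solutions of the same equation which satisfy every polynomial relation between $z$, $w$ and $w'$. The parameters $(a,b,c)$ are \textit{admissible} if they satisfy \eqref{eq:adm}.
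\end{definition}

\subsection{B\"acklund transformations}
It is convenient to write Gromak's B\"acklund transformation \cite[\S39]{GLS} as the system
\begin{subequations}\label{eq:sys}
\begin{align}
zf'&=\hf z(f^2-1)g-(a+b)f+a-b,\label{eq:sysa}\\
zg'&=-\hf z(g^2-1)f+(a+b-1)g+c,\label{eq:sysb}
\end{align}
\end{subequations}
cf.~\cite{CDM1}. Following \cite{CDM}, we let it act on $(a,b,c)$, and set
\[ w=\frac{f-1}{f+1},\qquad \wt w=\frac{g-1}{g+1},\qquad (\wt a,\wt b,\wt c)=\big(\hf(1-a-b+c),\hf(1-a-b-c),b-a\big).\]

\begin{lemma}\label{lem:bt}
The solutions of \eqref{eq:sys} with $f\not\equiv\pm1$ correspond bijectively to the solutions $w$ of $\PV(a,b,c)$, and those with $g\not\equiv\pm1$ to the solutions $\wt w$ of $\PV(\wt a,\wt b,\wt c)$. If $ab\,\wt a\,\wt b\neq0$, then
\begin{equation}\label{eq:bt}
\Tr:\quad w\mapsto\wt w=1-\frac{2zw}{\Phi},\qquad \Phi=zw'-(w-1)(aw+b)+zw,
\end{equation}
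is a bijection between the two sets of solutions. It preserves the field $\CC(z,w,w')$ and maps families onto families.
\end{lemma}

\begin{proof}
In terms of $y=zw'/w$, equation \eqref{eq:p5} is
\[ zy'=-\hf f(y^2-z^2)+\frac{(w-1)^2(a^2w^2-b^2)}{2w^2}+cz.\]
Equation \eqref{eq:sysa} says that $y=zg+(w-1)(aw+b)/w$, and substituting this gives \eqref{eq:sysb}. The pair $(g,-f)$ satisfies \eqref{eq:sys} with parameters $(\wt a,\wt b,\wt c)$, which gives the statement for $\wt w$.

By \eqref{eq:sys}, $f\equiv\pm1$ requires $ab=0$ and $g\equiv\pm1$ requires $\wt a\,\wt b=0$. The formulae relating $(w,w')$, $(f,g)$ and $(\wt w,\wt w')$ are rational, and when $ab\,\wt a\,\wt b\ne0$ none of their denominators vanishes identically on a solution. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:lim}
For a solution of \eqref{eq:sys}, $f\to0$ as $z\to+\infty$ if and only if $g\to0$. Hence $w\to-1$ if and only if $\wt w\to-1$.
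\end{lemma}

\begin{proof}
Suppose that $f\to0$. For large $z$, $g$ is finite by \eqref{eq:sysa}, and $|g'|=o\big((1+|g|)^2\big)$ by \eqref{eq:sysb}. Suppose that $|g(z_k)|\geq\eta>0$ with $z_k\to+\infty$, and put $\ell_k=1/(1+|g(z_k)|)$. Then $g=g(z_k)(1+o(1))$ on $[z_k,z_k+\ell_k]$. By \eqref{eq:sysa}, $f$ changes over this interval by $-\hf\ell_kg(z_k)+o(1)$. This does not tend to zero, which is a contradiction. The converse follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:chain}
Any admissible $(a,b,c)$ can be mapped to $(\hf,\hf,0)$ by a finite chain of transformations $\Tr$ and sign changes of $a$ and $b$, with all intermediate parameters admissible. The number of transformations $\Tr$ is congruent to $2a+c-1$ modulo $2$.
\end{lemma}

\begin{proof}
Put $(y_1,y_2,y_3)=(a+b,a-b,c)$. Admissibility means that the $y_j$ are integers, that $y_1$, $y_2$ and $y_3+1$ do not all have the same parity, and that $|y_1|\ne|y_2|$. The map $\Tr$ sends $(y_1,y_2,y_3)$ to $(1-y_1,y_3,-y_2)$, and so preserves the parity condition. Sign changes replace $(y_1,y_2)$ by $\pm(y_1,y_2)$ or $\pm(y_2,y_1)$.

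Label the parameters by $\{i,j;k\}=\{|y_1|,|y_2|;|y_3|\}$, with $i$ and $j$ unordered. The available moves are $\{i,j;k\}\to\{|i-1|,k;j\}$, and the result is admissible when $|i-1|\ne k$. We use induction on $i+j+k$, taking $i>j$.

If $i\ne k+1$, then the move on $i$ lowers the sum. If $i=k+1$ and $j\geq1$, then the move on $j$ does so. If $i=k+1$ and $j=0$, then $k$ is even by the parity condition. For $k=0$ we have reached $(\pm\hf,\pm\hf,0)$. For $k\geq2$ the sum is lowered by
\[\{0,k+1;k\}\to\{k,1;k+1\}\to\{k+1,k-1;1\}\to\{k,1;k-1\}.\]
Each move changes the sum by $\pm1$, which gives the last statement.
\end{proof}

\subsection{Classical solutions}
We use the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item If $\PV(a,b,c)$ has a special function solution, then $a\in\Z$, or $b\in\Z$, or one of $c\pm a\pm b$ is an odd integer.
\item A rational solution of $\PV(a,b,c)$ which belongs to no family is a B\"acklund transform of $w=-1$. In that case either $a,b\in\Z+\hf$, or $c\in\Z$ and one of $a\pm b-c$ is an even integer.
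\item The only classical solutions of the special case of \PIII\ given by
\begin{equation}\label{eq:p3}
Q''=\frac{(Q')^2}{Q}-\frac{Q'}{z}+\frac1{16}\left(Q^3-\frac1Q\right)
\end{equation}
are $Q=\pm1$ and $Q=\pm\rmi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) and (ii) see \cite{KLM,MOK,Wat} and the summary in \cite[\S2.3]{OO}. For (iii) see \cite{Mur,UW}.
\end{proof}

With $I_n$ and $K_n$ the modified Bessel functions, define
\begin{equation}\label{eq:R}
R(z)=\frac{C_1I_1(\hf z)-C_2K_1(\hf z)}{C_1I_0(\hf z)+C_2K_0(\hf z)},\qquad R_0(z)=\frac{I_1(\hf z)}{I_0(\hf z)}.
\end{equation}
The function $R$ is the general solution of $R'=\hf(1-R^2)-R/z$. It is never algebraic, since Bessel's equation of order zero has no nonzero Liouvillian solution.

\begin{theorem}\label{thm:locus}
The equation $\PV(a,b,c)$ has at least two families of special function solutions, and a rational solution which belongs to no family, if and only if $(a,b,c)$ is admissible. In that case the classical solutions consist of exactly two families, each rational in $z$ and $R(z)$, and exactly one rational solution.
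\end{theorem}

\begin{proof}
For $(a,b,c)=(\hf,\hf,0)$ the system \eqref{eq:sys} is
\begin{equation}\label{eq:seed}
f'=\hf(f^2-1)g-f/z,\qquad g'=-\hf(g^2-1)f.
\end{equation}
If $g\equiv\mp1$ then $f=\pm R$, which gives two families. Otherwise put $g=-\sin\ph$. Then
\begin{equation}\label{eq:sg}
f=-\frac{2\ph'}{\cos\ph},\qquad \ph''+\frac{\ph'}z+\frac{\sin2\ph}{8}=0,
\end{equation}
and $Q=\rmi\rme^{\rmi\ph}$ satisfies \eqref{eq:p3}, with $g=\hf(Q+1/Q)$. By Theorem \ref{thm:known}(iii), the only further classical solution is $f=g=0$, i.e.\ $w=-1$. Lemmas \ref{lem:bt} and \ref{lem:chain} transfer this description to all admissible parameters.

Conversely, suppose that the parameter conditions in Theorem \ref{thm:known}(i) and (ii) both hold. If $a,b\in\Z+\hf$, then (i) gives $c\in\Z$. Otherwise we may assume that $c\in\Z$ and $a-b-c\in2\Z$. Then (i) gives $2a\in\Z$, so $a$ and $b$ are integers with $a+b+c$ even.

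It remains to exclude $ab=0$ in this last case. Here $(\wt a,\wt b,\wt c)$ is admissible, so \eqref{eq:sys} has exactly two families and one algebraic solution. If $ab=0$, then \eqref{eq:sysa} is satisfied by $f\equiv1$ or by $f\equiv-1$, and \eqref{eq:sysb} becomes a Riccati equation. Its solutions form one of the two families, and they give no solution of $\PV(a,b,c)$. Hence $\PV(a,b,c)$ has at most one family.
\end{proof}

\section{\label{sec:series}Series solutions}
\subsection{Expansions at the origin}
With $D=z\,\rmd/\rmd z$, equation \eqref{eq:p5} is
\begin{equation}\label{eq:poly}
2w(w-1)D^2w-(3w-1)(Dw)^2-(w-1)^3(a^2w^2-b^2)-2czw^2(w-1)+z^2w^2(w+1)=0.
\end{equation}
The following local analysis is standard, cf.~\cite{GLS,KO}.

\begin{lemma}\label{lem:local}
If $ab\neq0$, then a solution which is meromorphic at $z=0$ has an expansion $\sum_{k\geq0}w_kz^k$ of one of two types.
\begin{enumerate}
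\item[\rm(A)] $w_0=1$, $cw_1=1$ and $\{(k-1)^2-c^2\}w_k=P_k$ for $k\geq2$.
\item[\rm(B)] For a suitable sign of $b$, $w_0=-b/a\ne1$ and $\{k^2-(a+b)^2\}w_k=P_k$ for $k\geq1$.
\end{enumerate}
Here $P_k$ is a polynomial in the earlier coefficients, in $a$, $b$, $c$, and in $1/c$ or $1/\{ab(a+b)\}$ respectively.
\end{lemma}

\begin{proof}
If $w$ had a pole, then nothing in \eqref{eq:poly} would balance $a^2w^5$. Setting $z=0$ gives $(w_0-1)^3(a^2w_0^2-b^2)=0$. If $w_0=1$, then the coefficient of $z^2$ is $2(1-cw_1)$, and for $k\geq2$, $w_k$ first occurs at order $z^{k+1}$, with the factor $2\{(k-1)^2-c^2\}/c$. If $w_0=-b/a\ne1$, then $w_k$ first occurs at order $z^k$, with the factor $2w_0(w_0-1)\{k^2-(a+b)^2\}$.
\end{proof}

\subsection{A hypergeometric series}
\begin{definition}
For a partition $\la$, let $H_\la$ be the product of its hook lengths and let $(p)_\la=\prod_{(i,j)\in\la}(p+j-i)$. The number $j-i$ is the \textit{content} of the box $(i,j)$. For $r\notin\Z$ define the functions of $z$
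\begin{align}
F(p,q;r)&=\sum_\la\frac{(p)_\la(q)_\la}{(r)_\la}\,\frac{z^{|\la|}}{H_\la^2},\label{eq:F}\\
V(p,q;r)&=\frac{F(p-1,q;r)\,F(p,q+1;r)}{F(p,q;r)\,F(p-1,q+1;r)},\label{eq:V}\\
W(p,q;r)&=\frac{p-r}{p}\,\frac{F(p,q;r-1)\,F(p,q+1;r+1)}{F(p-1,q;r-1)\,F(p+1,q+1;r+1)},\qquad p\ne0,r.\label{eq:W}
\end{align}
\end{definition}

The Cauchy identity for Schur functions \cite[Chapter I]{Mac} gives $\sum_{|\la|=k}|(p)_\la|^2/H_\la^2=(|p|^2)_k/k!$ and $\sum_{|\la|=k}1/H_\la^{2}=1/k!$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bound}
\sum_{|\la|=k}\frac{|(p)_\la|}{H_\la^2}\leq\frac{\sqrt{(|p|^2)_k}}{k!}.
\end{equation}
Since $(q+k)/(r+k)$ is bounded for $k\in\Z$, the function $F$ is entire in $z$.

\begin{lemma}[cf.~\cite{GR}]\label{lem:det}
Let $N\geq0$ be an integer and let $M$ be the Kummer function. Then
\begin{align}
\det\left[\frac{\rmd^{j+k}}{\rmd z^{j+k}}M(A,C,z)\right]_{j,k=0}^{N-1}&=F(A+N-1,N;C+2N-2)\prod_{j=0}^{N-1}\frac{j!\,(A)_j(C-A)_j}{(C)_{j+N-1}},\label{eq:hankel}\\
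\Wr(\psi_0,\ldots,\psi_{N-1})&=F(p,N;r)\prod_{j=0}^{N-1}j!,\label{eq:wr}
\end{align}
where $\psi_k=z^kM(p-N+1+k,r-N+1+k,z)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the Wronskian of the $N$ series $\sum_lc_{k,l}z^l/l!$ is $\sum_\la\det[c_{k,l_j}]\,z^{|\la|}/H_\la$. Here $\la$ has at most $N$ parts and $l_j=j+\la_{N-j}$. In the two cases $\det[c_{k,l_j}]$ reduces to a multiple of the Vandermonde determinant $\Delta(l)$, namely
\[\Delta(l)\prod_{j=0}^{N-1}\frac{(A)_{l_j}(C-A)_j}{(C)_{l_j+N-1}}\qquad\text{and}\qquad\Delta(l)\prod_{j=0}^{N-1}\frac{(p-N+1)_{l_j}(r-N+1)_j}{(r-N+1)_{l_j}(p-N+1)_j}.\]
The result follows from the hook-content formula $\Delta(l)/\prod_jj!=(N)_\la/H_\la$.
\end{proof}

\begin{theorem}\label{thm:VW}
For $r\notin\Z$, the functions $V(p,q;r)$ and $W(p,q;r)$ are the unique solutions of types {\rm(A)} and {\rm(B)}, respectively, for the parameters
\begin{equation}\label{eq:par}
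V:\ (a,b,c)=(q-p+1,\,p+q-r,\,r),\qquad W:\ (a,b,c)=(p,\,r-p,\,r-2q-1).
\end{equation}
Further,
\begin{equation}\label{eq:dual}
V(p,q;r)=V(r+1-p,r-1-q;r),\qquad W(p,q;r)\,W(r-p,r-1-q;r)=1.
\end{equation}
\end{theorem}

\begin{proof}
The generalised Laguerre polynomial is $T^{(\mu)}_{m,n}=\det\big[(\rmd/\rmd z)^{j+k}L^{(\mu+1)}_{m+n}(z)\big]_{j,k=0}^{n-1}$. It is known, see \cite{CD} and \cite[\S3.1]{CDM}, that
\begin{equation}\label{eq:lag}
\frac{m-n+\mu}{m+n+1}\,\frac{T^{(\mu-2n)}_{m,n}\,T^{(\mu-2n-2)}_{m-1,n+1}}{T^{(\mu-2n)}_{m-1,n}\,T^{(\mu-2n-2)}_{m,n+1}}\qquad\text{and}\qquad
\frac{T^{(\mu)}_{m-1,n}\,T^{(\mu)}_{m-1,n+1}}{T^{(\mu)}_{m,n}\,T^{(\mu)}_{m-2,n+1}}
\end{equation}
satisfy $\PV(m+n+1,m-n+\mu,\mu)$ and $\PV(m,m+2n+1+\mu,\mu)$, respectively. Take integers $m\geq2$, $n\geq1$ and take $\mu\notin\Z$. By \eqref{eq:hankel} with $A=-m-n$ and $C=\mu+2$,
\[T^{(\mu)}_{m,n}(z)=T^{(\mu)}_{m,n}(0)\,F(-m-1,n;\mu+2n),\qquad\frac{T^{(\mu)}_{m,n}(0)}{T^{(\mu)}_{m-1,n}(0)}=\frac{(\mu+m+n+1)_n}{(m+1)_n}.\]
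Hence the functions \eqref{eq:lag} are $V(-m,n;\mu)$ and $W(-m,n;\mu+2n+1)$.

Now substitute \eqref{eq:V} or \eqref{eq:W} into \eqref{eq:poly}, with the parameters \eqref{eq:par}. Each Taylor coefficient of the result is a rational function of $(p,q,r)$. It vanishes on a Zariski dense set, and so vanishes identically. Uniqueness follows from the recurrences in Lemma \ref{lem:local}. The substitutions in \eqref{eq:dual} replace $(a,b,c)$ by $(-a,-b,c)$ and $(b,a,-c)$ respectively, so \eqref{eq:dual} follows from uniqueness.
\end{proof}

\subsection{Resonances}
For an integer $L\geq1$ define
\begin{equation}\label{eq:Omega}
\Omega(p,q)=\prod_{k=1}^L(p-k)(q+1-k),\qquad
(d,\omega)=\begin{cases}\big(L+1,\ 1/(L!)^3\big),&\text{for }V,\\[2pt] \big(L,\ L^2/\{p\,(L!)^3\}\big),&\text{for }W.\end{cases}
\end{equation}

\begin{lemma}\label{lem:res}
The coefficients of $z^k$, $k<d$, in $V$ and $W$ are regular at $r=L$. The coefficient of $z^d$ has at most a simple pole there, with residue $\omega\,\Omega(p,q)$. If $ab\neq0$ and \PV, with the parameters \eqref{eq:par} at $r=L$, has a solution of the corresponding type, then $\Omega(p,q)=0$. Such a solution is determined by its coefficient $w_d$.
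\end{lemma}

\begin{proof}
Write $[p]_k=p(p-1)\cdots(p-k+1)$, so that $[p]_k-[p-1]_k=k[p-1]_{k-1}$. The first term of $F(p,q;r)$ which is singular at $r=L$ comes from the single column of length $L+1$. Its coefficient has residue $[p]_{L+1}[q]_{L+1}/\{L!\,((L+1)!)^2\}$. The residue for $V$ is therefore
\[\frac{\big([p]_{L+1}-[p-1]_{L+1}\big)\big([q+1]_{L+1}-[q]_{L+1}\big)}{L!\,((L+1)!)^2}=\frac{[p-1]_L[q]_L}{(L!)^3}.\]
For $W$ only the two factors with third argument $r-1$ contribute, and the residue is
\[\frac{p-L}{p}\,\frac{\big([p]_L-[p-1]_L\big)[q]_L}{(L-1)!\,(L!)^2}=\frac{L^2[p-1]_L[q]_L}{p\,(L!)^3}.\]
At $r=L$ the recurrence in Lemma \ref{lem:local} determines each coefficient except $w_d$ from the earlier ones. For $k=d$ it requires $P_d=0$. For $r$ near $L$ we have $P_d=(L^2-r^2)w_d$, so $P_d=-2L\omega\,\Omega(p,q)$ at $r=L$.
\end{proof}

Consequently the generalised Umemura solutions are the continuation of the generalised Laguerre solutions \eqref{eq:lag} to non-integer $m$ and $n$.

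\begin{corollary}\label{cor:um}
If $a,b\in\Z+\hf$ and $c\notin\Z$, then the rational solution of $\PV(a,b,c)$ is $V$. If $c\in\Z$, $a-b-c\in2\Z$ and $2a\notin\Z$, then it is $W$. In each case $(p,q,r)$ is given by \eqref{eq:par}.
\end{corollary}

\begin{proof}
A rational solution is meromorphic at $z=0$. For each of the other expansions allowed by Lemma \ref{lem:local}, we can make $r$ a positive integer by changing the sign of $z$ or of $(a,b)$. Neither $p$ nor $q$ is then an integer, so Lemma \ref{lem:res} excludes that expansion.
\end{proof}

\section{\label{sec:main}Non-unique modified Bessel function solutions}
We now let $r$ tend to an integer. Let $\delta_N(\la)$ be the number of boxes of $\la$ with content $-N$, and let $(N)^*_\la$ be the product $(N)_\la$ with its zero factors omitted.

\begin{lemma}\label{lem:Flim}
Let $N$ and $L$ be integers with $0\leq N\leq L$. Then, locally uniformly in $(t,z)\in\CC^2$,
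\begin{equation}\label{eq:Flim}
\lim_{\ep\to0}F(p+t\ep,N+t\ep;L+\ep)=\sum_{j=0}^\infty t^j\sum_{\delta_N(\la)=\delta_L(\la)=j}\frac{(p)_\la(N)^*_\la}{(L)^*_\la}\,\frac{z^{|\la|}}{H_\la^2}.
\end{equation}
The coefficient of $t^j$ is $\OO\big(z^{j(L+j)}\big)$. For $t=0$ the limit is given by \eqref{eq:wr} with $r=L$.
\end{lemma}

\begin{proof}
The ratio $(N+t\ep)_\la/(L+\ep)_\la$ equals $t^{\delta_N}\ep^{\delta_N-\delta_L}$ times a product with one factor for each box. These factors are bounded uniformly for $|\ep|\leq\hf$ and bounded $t$. Also $\delta_N\geq\delta_L$, since moving a box of content $-L$ up by $L-N$ rows gives a box of content $-N$. By \eqref{eq:bound} the limit may be taken term by term, which gives \eqref{eq:Flim}.

If $\delta_L(\la)=j$, then $\la$ contains a rectangle with $L+j$ rows and $j$ columns, so $|\la|\geq j(L+j)$. Finally, the functions $\psi_k$ in \eqref{eq:wr} are regular at $r=L$.
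\end{proof}

Let $(a,b,c)$ be admissible with $c\geq0$. If $a$ and $b$ are half-integers, fix their signs so that $a+b\geq0$ and $a+b+c$ is odd. If they are integers, take $a,b>0$. Define $X$, $L$, $p$ and $q$ by Table \ref{tab}, and $d$, $\omega$ and $\Omega$ by \eqref{eq:Omega}.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|c|c|c|c|}\hline
\text{Case}&\text{Parameters}&X&L&d&p&q\\ \hline
1&a,b\in\Z+\hf,\ a+b<c&V&c&c+1&\hf(c+1-a+b)&\hf(c-1+a+b)\\
2&a,b\in\Z+\hf,\ a+b>c&W&a+b&a+b&a&\hf(a+b-c-1)\\
3&a,b\in\Z&W&a+b&a+b&a&\hf(a+b-c-1)\\ \hline
\end{array}\]
\caption{\label{tab}The data associated with admissible parameters with $c\geq0$.}
\end{table}

In Cases 1 and 2, $p$ is a half-integer and $q\in\{0,\ldots,L-1\}$. In Case 3, $q$ is a half-integer and $p\in\{1,\ldots,L-1\}$. Thus exactly one of the $2L$ linear factors of $\Omega(p,q)$ vanishes. Let $\Omega^*$ be the product of the others.

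\begin{definition}
For $\xi\in\CC$ define
\begin{equation}\label{eq:pencil}
w(z;\xi)=\lim_{\ep\to0}X(p+t\ep,q+t\ep;L+\ep),\qquad t=\hf(1-\xi).
\end{equation}
For $c<0$, define $w(z;\xi)$ by replacing $z$ with $-z$ in the function for $(a,b,-c)$.
\end{definition}

Since $F$ is symmetric in its first two arguments, Lemma \ref{lem:Flim} applies to each of the four factors of $X$. Hence $w(z;\xi)$ is an explicit quotient of entire functions of the form \eqref{eq:Flim}.

\begin{theorem}\label{thm:main}
Suppose that $(a,b,c)$ is admissible.
\begin{enumerate}[(i)]
\item The map $\xi\mapsto w(z;\xi)$ is a bijection from $\CC$ onto the set of solutions of $\PV(a,b,c)$ which are meromorphic at $z=0$.
\item As $z\to0$,
\begin{align}
w(z;\xi)&=w(z;0)+K\xi z^d+\OO(z^{d+1}),\qquad K=-\hf\omega\,\Omega^*\ne0,\label{eq:gap}\\
w(z;\xi)&=\hf(1+\xi)\,w(z;1)+\hf(1-\xi)\,w(z;-1)+\OO(z^{2d}).\label{eq:mid}
\end{align}
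If $c<0$, the data are those of $(a,b,-c)$ and $K$ is multiplied by $(-1)^d$.
\item The solutions $w(z;\pm1)$ are rational functions of $z$ and $R_0(z)$. Replacing $R_0$ by $R$ in them gives the two families of special function solutions.
\item The solution $w(z;0)$ is the rational solution. If $\xi\ne0,\pm1$, then $w(z;\xi)$ is not classical.
\end{enumerate}
\end{theorem}

\begin{proof}
By the symmetry $z\to-z$, it suffices to prove each statement for $c\geq0$.

\smallskip\noindent\textit{Proof of (ii).} Equation \eqref{eq:poly} passes to the limit, so $w(z;\xi)$ is a solution. By Lemma \ref{lem:res}, its coefficients of order less than $d$ do not depend on $t$. Along the path in \eqref{eq:pencil} the vanishing factor of $\Omega$ equals $t\ep$, while $r-L=\ep$. Hence the coefficient of $z^d$ is a constant plus $t\omega\Omega^*$, which gives \eqref{eq:gap}.

By Lemma \ref{lem:Flim}, each of the four limiting factors is a series with constant term $1$, in which the coefficient of $z^k$ is a polynomial in $t$ of degree at most $k/d$. Such series form a group under multiplication. Hence all Taylor coefficients of $w(z;\xi)$ are polynomials in $\xi$, and those of order less than $2d$ have degree at most one. This proves \eqref{eq:mid}.

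\smallskip\noindent\textit{Proof of (i).} By \eqref{eq:gap}, the coefficient $w_d$ takes each value exactly once. So by Lemma \ref{lem:res}, each solution with the same type and the same $w_0$ as $w(z;\xi)$ occurs exactly once. We show that $\Omega\neq0$ for every other expansion allowed by Lemma \ref{lem:local}. Write $L'$, $p'$, $q'$ for its data, obtained from \eqref{eq:par} with $L'\geq1$.
\begin{itemize}
\item Type (A), in Cases 2 and 3. Here $L'=c$, $p'=\hf(c+1-a+b)$ is a half-integer, and $q'=\hf(c-1+a+b)$. In Case 2, $q'\geq L'$. In Case 3, $q'$ is a half-integer.
\item Type (B) with $w_0=-b/a$, in Case 1. Here $p'=a$ is a half-integer and $q'=\hf(a+b-c-1)<0$.
\item Type (B) with $w_0=b/a$, in all cases. Here $L'=|a-b|$ and $q'=\hf(L'-c-1)$ is a half-integer. In Cases 1 and 2, $p'=\pm a$ is a half-integer. In Case 3, either $p'=a>L'$ or $p'=-a<0$.
\end{itemize}
Lemma \ref{lem:res} excludes all of these.

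\smallskip\noindent\textit{The action of $\Tr$ on $\xi$.} Consider a transformation $\Tr$ between admissible parameters. By Lemma \ref{lem:bt} and (i), it induces a bijection $\xi\mapsto\wt\xi$ of $\CC$. The function $\Phi$ in \eqref{eq:bt} has Taylor coefficients which are polynomials in $\xi$. By (i) and (ii), the leading terms of $w$ and $1-\wt w$ at $z=0$ do not depend on $\xi$. Hence neither does the leading term of $\Phi=2zw/(1-\wt w)$. It follows that the Taylor coefficients of $\wt w=1-2zw/\Phi$ are polynomials in $\xi$, and by \eqref{eq:gap} so is $\wt\xi$. A polynomial bijection of $\CC$ is affine.

For $(a,b,c)=(\hf,\hf,0)$ we have $L=1$, $p=\hf$ and $q=0$, so \eqref{eq:pencil} and \eqref{eq:seed} give
\begin{equation}\label{eq:seedxi}
w=-1+\hf\xi z+\OO(z^2),\qquad f=\tfrac14\xi z+\OO(z^2),\qquad g(0)=-\xi.
\end{equation}
By the proof of Theorem \ref{thm:locus}, the classical members are $\xi=\pm1$, where $f=\pm R_0$, and $\xi=0$, where $w=-1$. Now apply Lemma \ref{lem:chain}, and recall that affine maps preserve midpoints. For any admissible parameters there are then exactly three classical members. One lies in each family, and the third is the rational solution, whose value of $\xi$ is the mean of the other two. By Lemma \ref{lem:lim}, the rational solution tends to $-1$ as $z\to+\infty$.

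\smallskip\noindent\textit{Proof of (iii) and (iv).} For $\xi=1$ we have $t=0$. Each factor of \eqref{eq:pencil} is then a Wronskian \eqref{eq:wr} formed from functions $M(A,C,z)$, with $A$ a half-integer and $C$ a positive integer. We have $M(\hf,1,z)=\rme^{z/2}I_0(\hf z)$. By the contiguous relations \cite[\S13.3]{DLMF}, each such $M(A,C,z)$ is therefore $\rme^{z/2}$ times a linear combination of $I_0(\hf z)$ and $I_1(\hf z)$ over $\CC(z)$. The Wronskians in the numerator and the denominator have the same total size, so $w(z;1)\in\CC(z,R_0)$.

Next, $M(A,C,z)\sim\Gamma(C)\rme^zz^{A-C}/\Gamma(A)$ in a sector about the positive real axis. Hence the function $F(p,N;r)$ given by \eqref{eq:wr} is asymptotic to a nonzero multiple of $z^{N(p-r)}\rme^{Nz}$. Substituting into \eqref{eq:V} and \eqref{eq:W}, we find that $w(z;1)$ is asymptotic to a nonzero multiple of $z$ in Cases 1 and 3, and of $1/z$ in Case 2.

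For $\xi=-1$ we have $t=1$, and \eqref{eq:dual} gives
\begin{equation}\label{eq:other}
w(z;-1)=\begin{cases}\displaystyle\lim_{r\to L}V(L+1-p,L-1-q;r),&\text{in Case 1},\\[4pt] \displaystyle\lim_{r\to L}1/W(L-p,L-1-q;r),&\text{in Cases 2 and 3}.\end{cases}
\end{equation}
The new arguments lie in the same ranges as $p$ and $q$. So $w(z;-1)\in\CC(z,R_0)$, and it also tends to $0$ or $\infty$.

Thus $w(z;1)$ and $w(z;-1)$ are distinct classical members, and neither is the rational solution. They are therefore the members lying in the two families, and the rational solution is at $\xi=0$. Finally, the chain in Lemma \ref{lem:chain} expresses each family as a single rational function of $z$ and $R$. This function is determined by its value at $R=R_0$, because $R_0$ is transcendental.
\end{proof}

\begin{example}\label{ex:1}
Consider $(\alpha,\beta,\gamma)=(\tfrac98,-\tfrac18,-2)$. After reflection this is Case 1 with $(a,b,c)=(\tfrac32,-\hf,2)$, so $L=2$, $d=3$, $p=\hf$, $q=1$ and $\Omega^*=\tfrac34$. Reflecting back gives $K=\tfrac3{64}$. The members $\xi=-1$, $1$ and $0$ are the solutions $w_3$, $v_3$ and $u_3$ of \cite[\S4]{CDM}, with $C_2=0$, where
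\[u_3(z)=-\frac{(z^2-12)(z+4)}{z^3+12z^2+36z+48}.\]
In agreement with \eqref{eq:gap} and \eqref{eq:mid}, the three expansions listed there are the cases $\xi=-1,1,0$ of
\[w(z;\xi)=1-\frac z2+\frac{z^2}{24}+\frac{10+9\xi}{192}z^3-\frac{5(1+\xi)}{128}z^4+\frac{142+143\xi}{9216}z^5+\OO(z^6).\]
\end{example}

\begin{example}
Consider $(\alpha,\beta,\gamma)=(\hf,-\hf,0)$. This is Case 3 with $L=d=2$, $p=1$ and $q=\hf$, so $\Omega^*=\tfrac14$ and $K=-\tfrac1{16}$. Applying $\Tr$ with $(a,b,c)=(-\hf,-\hf,0)$ to $f=R_0$ gives
\[w(z;-1)=1+\frac{z(R_0^2-1)}{2R_0}=-1+\frac{z^2}{16}+\OO(z^4).\]
The other two classical members are $w(z;1)=1/w(z;-1)$ and $w(z;0)=-1$.
\end{example}

\begin{remarks}
\begin{enumerate}\item[]
\item Formula \eqref{eq:pencil} explains the non-uniqueness. At an admissible point the solution $X$ is indeterminate, and its limit depends on the direction of approach. For $t=0$ and $t=1$ the approach is through Kummer function solutions. For $t=\hf$ it is through generalised Umemura solutions, by Corollary \ref{cor:um}.
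\item If $a^2\neq b^2$ and $c\ne0$, then none of the maps $w(z)\mapsto w(-z)$, $1/w(z)$, $1/w(-z)$ fixes the parameters. The two families are then also inequivalent in the sense of \cite{CDM}.
\end{enumerate}
\end{remarks}

\section{\label{sec:real}Behaviour on the positive real axis}
In this section we use Novokshenov's connection formula for the sine-Gordon reduction of \PIII. For $\xi$ in the cut plane $\mathcal D=\CC\setminus\big((-\infty,-1]\cup[1,\infty)\big)$, and with principal branches, put
\begin{gather*}
\nu=\frac{\ln(1-\xi^2)}{2\pi},\qquad\sigma=|\mathrm{Im}\,\nu|<\hf,\qquad \theta=\hf z+\nu\ln(2z)-\tfrac14\pi,\\
S_k(z)=\frac{\xi}{(1-\xi^2)^{1/4}\sqrt{\pi z}}\left\{\Gamma(1-\rmi\nu)\,\rme^{\rmi(\theta-k\pi/2)}+\Gamma(1+\rmi\nu)\,\rme^{-\rmi(\theta-k\pi/2)}\right\}.
\end{gather*}

\begin{lemma}\label{lem:nov}
For $\xi\in\mathcal D$, the solution $\ph$ of \eqref{eq:sg} which is regular at $z=0$, with $\ph(0)=\arcsin\xi$, satisfies $\ph(z)=S_0(z)+\OO(z^{3\sigma-3/2})$ modulo $\pi$ as $z\to+\infty$.
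\end{lemma}

\begin{proof}
The function $u(x)=2\ph(2x)$ satisfies $u''+u'/x+\sin u=0$. The statement is the formula of Novokshenov \cite{Nov}, as given in \cite[\S1]{IP}, in the case when $u$ has no logarithmic term at $x=0$; see also \cite{FIKN}.
\end{proof}

\begin{theorem}\label{thm:real}
Suppose that $(a,b,c)$ is admissible.
\begin{enumerate}[(i)]
\item $w(z;\xi)\to-1$ as $z\to+\infty$ if and only if $\xi\in\mathcal D$. In that case, for a suitable choice of sign,
\begin{equation}\label{eq:conn}
w(z;\xi)=-1\pm2S_{2a+c}(z)+\OO(z^{2\sigma-1}).
\end{equation}
\item If $-1<\xi<1$, then $w(z;\xi)$ has finitely many zeros, poles and $1$-points for $z>0$. Their numbers, and the order in which they occur, are the same as for the rational solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a chain of $s$ transformations as in Lemma \ref{lem:chain}. By the proof of Theorem \ref{thm:main}, it acts on $\xi$ by an affine map which preserves $0$ and $\{\pm1\}$, and so by $\xi\mapsto\pm\xi$. The statements are unchanged by $\xi\mapsto-\xi$, so we may take the sign to be positive.

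The chain gives functions $f_0,\ldots,f_{s+1}$, with $f_0=(1+w)/(1-w)$. Each pair $(f_j,f_{j+1})$ satisfies a system \eqref{eq:sys}, and $(f_s,f_{s+1})=(f,g)$ satisfies \eqref{eq:seed} and \eqref{eq:seedxi}. Comparing the two expressions for $f_j'$ gives
\begin{equation}\label{eq:dp}
f_{j-1}+f_{j+1}=\frac{A_jf_j+B_j}{z(f_j^2-1)},\qquad1\leq j\leq s,
\end{equation}
where $A_j$ and $B_j$ do not depend on $z$ or $\xi$.

(i) Suppose that $\xi\notin\mathcal D$. By Lemma \ref{lem:lim} it suffices to show that $g$ does not tend to $0$. This is clear for $\xi=\pm1$, when $g\equiv\mp1$. For real $\xi$ with $|\xi|>1$, the function $(g-1)/(g+1)$ is a real solution of $\PV(0,0,0)$ which is positive at $z=0$. At a zero of order $k$ with $z>0$, equation \eqref{eq:poly} gives $k^2-2k(k-1)=0$, so $k=2$. By the symmetry $w\mapsto1/w$, the poles are also double. Hence this function is never negative for $z>0$, and $g$ does not tend to $0$.

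Suppose that $\xi\in\mathcal D$. Adding a multiple of $\pi$ to $\ph$ changes at most the sign of $(f,g)$, so we may assume that $\rho=\ph-S_0=\OO(z^{3\sigma-3/2})$. By \eqref{eq:sg}, $\rho''+\rho'/z=\OO(z^{3\sigma-3/2})$. On an interval of length one, $\max|\rho'|\leq2\max|\rho|+\max|\rho''|$, so $\rho'=\OO(z^{3\sigma-3/2})$ as well. Hence, up to a common sign,
\[f=S_1+\OO(z^{3\sigma-3/2}),\qquad g=-S_0+\OO(z^{3\sigma-3/2}).\]
By \eqref{eq:dp}, $f_0=\pm f+\OO(1/z)$ if $s$ is even, and $f_0=\pm g+\OO(1/z)$ if $s$ is odd. Now $s\equiv2a+c-1$ modulo $2$, $S_{k+2}=-S_k$ and $w=-1+2f_0+\OO(f_0^2)$. This gives \eqref{eq:conn}.

(ii) Let $\xi$ range over a compact interval in $(-1,1)$. By \eqref{eq:seed}, the function $E=(1-f^2)(1-g^2)$ satisfies
\[E(0)=1-\xi^2,\qquad E'=2f^2(1-g^2)/z.\]
Hence $E$ is non-decreasing and $|f|,|g|\leq|\xi|$ for all $z>0$. By (i), $E\to1$, and by Dini's theorem the convergence is uniform in $\xi$. Then \eqref{eq:dp} shows that $w\to-1$ uniformly in $\xi$. Near $z=0$ the function $w$ is jointly analytic, and the leading terms of $w$ and $w-1$ do not depend on $\xi$. So all positive zeros, poles and $1$-points lie in a fixed compact subset of $(0,\infty)$.

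These points are simple. Indeed \eqref{eq:poly} gives $zw'=\pm b$ at a zero, $w'=\pm1$ at a $1$-point, and $z(1/w)'=\pm a$ at a pole. Further, $w$ is an analytic map from $(z,\xi)$ to the Riemann sphere, since the flow of \PV\ is regular on Okamoto's space of initial conditions \cite{MMT,Ok79}. By the implicit function theorem the points move continuously with $\xi$, and they cannot appear, disappear or meet. Comparison with $\xi=0$ completes the proof.
\end{proof}

\begin{example}
The rational solution $u_3$ in Example \ref{ex:1} has one positive zero, at $z=2\sqrt3$, and no positive pole or $1$-point. Hence for every $\xi\in(-1,1)$ the solution $w(z;\xi)$ is analytic and less than $1$ for $z>0$, changes sign exactly once, and tends to $-1$.
\end{example}

\section{\label{sec:dis}Discussion}
We have shown that the non-uniqueness found in \cite{CDM} occurs exactly for the parameters \eqref{eq:adm}, and that it always has the same structure. The rational solution is not a special case of either Bessel function family, but all three solutions $w(z;0)$ and $w(z;\pm1)$ are special cases of \eqref{eq:pencil}. The rational solution is the midpoint of the two Bessel function solutions. These in turn are the endpoints of the two cuts outside which the solutions tend to $-1$.

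Two questions are left open. We have not given a closed formula for the sign in \eqref{eq:conn}. Also, Theorem \ref{thm:real}(ii) reduces the counting of positive zeros and poles to the rational solution, and it would be interesting to have these numbers explicitly in terms of $a$, $b$ and $c$.

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler and P. van Moerbeke, Integrals over Grassmannians and random permutations, \textit{Adv. Math.}, \textbf{181} (2004) 190--249.
\bibitem{AGLZ} H. Aratyn, J.F. Gomes, G.V. Lobo and A.H. Zimerman, Why is my rational Painlev\'e V solution not unique?, arXiv:2307.07825.
\bibitem{BCE} E. Basor, Y. Chen and T. Ehrhardt, Painlev\'e V and time-dependent Jacobi polynomials, \textit{J. Phys. A}, \textbf{43} (2010) 015204.
\bibitem{CD} P.A. Clarkson and C. Dunning, Rational solutions of the fifth Painlev\'e equation. Generalised Laguerre polynomials, \textit{Stud. Appl. Math.}, \textbf{152} (2024) 453--507.
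\bibitem{CDM1} P.A. Clarkson, C. Dunning and B. Mitchell, Discrete equations from B\"acklund transformations of the fifth Painlev\'e equation, arXiv:2602.09756.
\bibitem{CDM} P.A. Clarkson, C. Dunning and B. Mitchell, B\"acklund transformations of the fifth Painlev\'e equation, arXiv:2611.18335.
\bibitem{DF} P. Desrosiers and P.J. Forrester, Relationships between $\tau$-functions and Fredholm determinant expressions for gap probabilities in random matrix theory, \textit{Nonlinearity}, \textbf{19} (2006) 1643--1656.
\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev and V.Yu. Novokshenov, ``\textit{Painlev\'e Transcendents: The Riemann--Hilbert Approach}'', Amer. Math. Soc., Providence (2006).
\bibitem{FW} P.J. Forrester and N.S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: \PV, \PIII, the LUE, JUE, and CUE, \textit{Comm. Pure Appl. Math.}, \textbf{55} (2002) 679--727.
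\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, How instanton combinatorics solves Painlev\'e VI, V and IIIs, \textit{J. Phys. A}, \textbf{46} (2013) 335203.
\bibitem{GLS} V.I. Gromak, I. Laine and S. Shimomura, ``\textit{Painlev\'e Differential Equations in the Complex Plane}'', de Gruyter, Berlin (2002).
\bibitem{GR} K.I. Gross and D.St.P. Richards, Total positivity, spherical series, and hypergeometric functions of matrix argument, \textit{J. Approx. Theory}, \textbf{59} (1989) 224--246.
\bibitem{IP} A. Its and A. Prokhorov, Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann--Hilbert approach, \textit{Int. Math. Res. Not.} (2016) 6856--6883; arXiv:1506.07485.
\bibitem{KO} K. Kaneko and Y. Ohyama, Fifth Painlev\'e transcendents which are analytic at the origin, \textit{Funkcial. Ekvac.}, \textbf{50} (2007) 187--212.
\bibitem{KLM} A.V. Kitaev, C.K. Law and J.B. McLeod, Rational solutions of the fifth Painlev\'e equation, \textit{Differential Integral Equations}, \textbf{7} (1994) 967--1000.
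\bibitem{Mac} I.G. Macdonald, ``\textit{Symmetric Functions and Hall Polynomials}'', 2nd edition, Oxford University Press (1995).
\bibitem{MOK} T. Masuda, Y. Ohta and K. Kajiwara, A determinant formula for a class of rational solutions of Painlev\'e V equation, \textit{Nagoya Math. J.}, \textbf{168} (2002) 1--25.
\bibitem{MMT} T. Matano, A. Matumiya and K. Takano, On some Hamiltonian structures of Painlev\'e systems, II, \textit{J. Math. Soc. Japan}, \textbf{51} (1999) 843--866.
\bibitem{Mur} Y. Murata, Classical solutions of the third Painlev\'e equation, \textit{Nagoya Math. J.}, \textbf{139} (1995) 37--65.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \texttt{https://dlmf.nist.gov}.
\bibitem{Nov} V.Yu. Novokshenov, On the asymptotics of the general real solution of the Painlev\'e equation of the third kind, \textit{Dokl. Akad. Nauk SSSR}, \textbf{283} (1985) 1161--1165.
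\bibitem{OO} Y. Ohyama and S. Okumura, R.~Fuchs' problem of the Painlev\'e equations from the first to the fifth, arXiv:math/0512243.
\bibitem{Ok79} K. Okamoto, Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e, \textit{Japan. J. Math.}, \textbf{5} (1979) 1--79.
\bibitem{Ok87} K. Okamoto, Studies on the Painlev\'e equations II. Fifth Painlev\'e equation \PV, \textit{Japan. J. Math.}, \textbf{13} (1987) 47--76.
\bibitem{OS} A.Yu. Orlov and D.M. Scherbin, Hypergeometric solutions of soliton equations, \textit{Theoret. Math. Phys.}, \textbf{128} (2001) 906--926.
\bibitem{UW} H. Umemura and H. Watanabe, Solutions of the third Painlev\'e equation I, \textit{Nagoya Math. J.}, \textbf{151} (1998) 1--24.
\bibitem{Wat} H. Watanabe, Solutions of the fifth Painlev\'e equation I, \textit{Hokkaido Math. J.}, \textbf{24} (1995) 231--267.
\end{thebibliography}
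\end{document}
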